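\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The Joint Range of Quantum $f$-divergences Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Quantum divergences and their inequalities}

An estimate in one divergence often has to be converted into an estimate in another. The sharp conversion is determined by their joint range, the set of values that they can take simultaneously. For classical $f$-divergences this problem is solved. Harremo\"es and Vajda \cite{HV} proved that the joint range of two of them is the convex hull of the values taken on two-point distributions, and Guntuboyina, Saha and Schiebinger \cite{GSS} gave a similar reduction for any finite number. Best constants are therefore found by optimizing over a few real parameters. For quantum states a single function $f$ gives rise to several divergences with different operational meanings, and one needs to compare them. We show that this problem has no algorithmic solution, even if only the most commonly used divergences are allowed.

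A \emph{pair} will mean two positive definite matrices $\rho,\sigma$ of the same size. It is a \emph{pair of states} if both have trace one. If $\rho=\sum_u e^u\Pi_u$ and $\sigma=\sum_v e^v\Pi'_v$ are the spectral decompositions, the Petz $f$-divergence \cite{Petz} is
\[
D_f(\rho,\sigma)=\sum_{u,v}e^v f(e^{u-v})\Tr(\Pi_u\Pi'_v).
\]
On states, the \emph{power divergences} of orders $0<\alpha<1$ are the special cases
\[
D_\alpha(\rho,\sigma)=\frac{1-\Tr\rho^\alpha\sigma^{1-\alpha}}{\alpha(1-\alpha)} .
\]
They are increasing functions of the Petz--R\'enyi divergences, and they decrease under channels, that is, under completely positive trace preserving maps.

\begin{definition}
A \emph{monotone divergence} is a real function $\Phi$ on pairs such that
\[
\Phi(\rho,\rho)=0,\qquad \Phi(t\rho,t\sigma)=t\Phi(\rho,\sigma)\ \ (t>0),\qquad
\Phi(\rho\oplus\rho',\sigma\oplus\sigma')=\Phi(\rho,\sigma)+\Phi(\rho',\sigma'),
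\]
and such that $\Phi$ does not increase when a channel maps one pair to another. Its \emph{generator} is $f(t)=\Phi(t,1)$. We call $\Phi$ \emph{uniformly continuous} if it is so on pairs of states, in trace norm, with a modulus independent of the dimension.

The sign $\varepsilon=+1$ is \emph{admissible} for $\Phi$ if $\Phi<D_f$ at some pair of $2\times2$ matrices. The sign $\varepsilon=-1$ is admissible if $\Phi>D_f$ at some such pair and $\Phi$ is uniformly continuous.
\end{definition}

Thus every uniformly continuous monotone divergence has an admissible sign, unless it agrees with the Petz divergence on $2\times2$ matrices. In the examples we use some singular matrices, which can be perturbed to positive definite ones.

\begin{example}
Both signs are admissible for the trace distance $\|\rho-\sigma\|_1$, whose generator is $|t-1|$. For two pure states with $\Tr\rho\sigma=1/2$ we have $\|\rho-\sigma\|_1=\sqrt2$ and $D_f=1$. For $\rho=\left(\begin{smallmatrix}2&1\\1&5\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}1&0\\0&4\end{smallmatrix}\right)$ we have $\rho\geq\sigma$, so
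\[
\|\rho-\sigma\|_1=\sum_{u,v}(e^u-e^v)\Tr(\Pi_u\Pi_v').
\]
One term is negative, so this is less than $D_f$.
\end{example}

\begin{example}
The sandwiched power divergence
\[
\Phi(\rho,\sigma)=\frac{\Tr\bigl(\sigma^{\frac{1-\beta}{2\beta}}\rho\,\sigma^{\frac{1-\beta}{2\beta}}\bigr)^\beta-\beta\Tr\rho-(1-\beta)\Tr\sigma}{\beta(\beta-1)}
\]
is monotone for $\beta\geq1/2$, $\beta\neq1$ \cite{FL}. For $\beta=1/2$ it equals $4(1-\|\rho^{1/2}\sigma^{1/2}\|_1)$ on states, so the fidelity is included. If $\rho$ is pure and does not commute with $\sigma$, then $\Phi<D_f$ is the strict Jensen inequality for the observable $\sigma^{(1-\beta)/\beta}$. Hence $+1$ is admissible.
\end{example}

\begin{example}
The measured relative entropy is strictly below the Umegaki relative entropy on non-commuting states \cite{BFT}, so $+1$ is admissible for it. The quantum Jensen--Shannon divergence \cite{BH} is uniformly continuous by \cite{AF}. On two pure states with $\Tr\rho\sigma=1/2$ it equals $0.416\ldots$, while $D_f=\frac12\ln2$. Hence $-1$ is admissible for it.
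\end{example}

The known reductions cover special situations. Any number of Petz divergences have a classical joint range, because they are the $f$-divergences of the Nussbaum--Szko\l a distributions \cite{NS,AJ}. The same holds for any number of maximal divergences \cite{Mats,LBR}; see \cite{HT} for the hockey-stick family. The sharp lower bound on one monotone divergence in terms of the trace distance is attained on two-point distributions \cite{WKS}. Other inequalities between divergences of different kinds, such as those in \cite{Aud,IRS}, have been proved individually. On the negative side, undecidability is known for conditional inequalities and approximate membership problems involving the entropies of many random variables \cite{Li,Yashfe}, and for trace positivity of general non-commutative polynomials \cite{MSZ}. Those problems allow arbitrarily many variables or arbitrary polynomials. Here there are two states and a list of standard divergences.

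Fix a non-empty open interval $J\subset(0,1)$. We study the inequalities
\begin{equation}\label{ineq}
\varepsilon\,\Phi(\rho,\sigma)+\sum_{k=1}^r c_kD_{\alpha_k}(\rho,\sigma)\geq c_0,
\qquad c_0,\dots,c_r\in\mathbb Q,\quad \alpha_1,\dots,\alpha_r\in J\cap\mathbb Q .
\end{equation}
Our main result, Theorem \ref{main}, applies to every monotone divergence $\Phi$ that is computable on $2\times 2$ matrices and every admissible sign. It says that no algorithm decides whether (\ref{ineq}) holds for all states, and that no algorithm approximates the best constant $c_0$. For the trace distance it follows that no computable bound on the dimension can take the place of the two-point reduction. It also follows that some inequality (\ref{ineq}) is true for all matrices and false in a finite von Neumann algebra.

The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{MIP}, and our task is to encode a non-local game in two states. The power divergences prescribe the ratios of the eigenvalues. For suitable ratios this forces the states to come from two measurements in a tracial algebra. An extreme value of $\Phi$ then forces a qubit, and small splittings of its eigenvalues carry the game. We borrow the rigidity argument for the CHSH inequality \cite{SW} and the use of ultraproducts of Hilbert--Schmidt spaces \cite{Ray}. Self-tests of large matrix algebras with two measurements were given by another method in \cite{SSKA}. The link between computability and Connes' embedding problem used in Corollary \ref{vn} goes back to \cite{FNT}.

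\section{Joint range of quantum divergences}

\begin{definition}
An inequality (\ref{ineq}) is \emph{valid} if it holds for all pairs of states of all sizes. It is \emph{strictly valid} if it remains valid when $c_0$ is replaced by some larger number.
\end{definition}

As in the classical case \cite{HV}, the joint range of $\Phi$ and the power divergences is convex, because all of them are affine on the direct sums $(t\rho\oplus(1-t)\rho',\,t\sigma\oplus(1-t)\sigma')$.

\begin{lemma}\label{lip}
A monotone divergence $\Phi$ is jointly convex, continuous in each fixed dimension, and non-negative on states. For each $K\geq1$ there is a constant $C_K$ with the following property. If $\rho,\sigma$ are states with $\sigma/K\leq\rho\leq K\sigma$, and if
\[
-\theta\rho\leq\rho'-\rho\leq\theta\rho,\qquad -\theta\sigma\leq\sigma'-\sigma\leq\theta\sigma,\qquad 0<\theta\leq1/4,
\]
then $|\Phi(\rho',\sigma')-\Phi(\rho,\sigma)|\leq C_K\theta$.
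\end{lemma}

\begin{IEEEproof}
Adding two diagonal blocks is a channel. Hence $\Phi$ is subadditive, therefore convex, and therefore continuous. Taking the trace and preparing a state are channels, so $\Phi(\rho,\sigma)\geq\Phi(\Tr\rho,\Tr\sigma)$ and $\Phi(t\sigma,\sigma)=f(t)\Tr\sigma$.

A pair with $\sigma/L<\rho<L\sigma$ can be written as $(L\sigma_1,\sigma_1)+(\sigma_2/L,\sigma_2)$ with $\sigma_1,\sigma_2>0$. It therefore satisfies $|\Phi(\rho,\sigma)|\leq\max_{[1/L,L]}|f|\cdot\Tr\sigma$. We apply this with $L=4K$ to the pairs
\[
(\rho,\sigma)+\frac u\theta(\rho'-\rho,\sigma'-\sigma),\qquad |u|\leq1/2 .
\]
On these, $\Phi$ is a convex function of $u$ with a bound depending only on $K$. It is thus Lipschitz on $[-1/4,1/4]$ with a constant depending only on $K$. Now put $u=\theta$.
\end{IEEEproof}

From now on we fix $\Phi$ and an admissible sign $\varepsilon$. Then $\varepsilon\Phi$ is bounded below on states. For $\varepsilon=-1$ this follows from uniform continuity and $\Phi(\rho,\rho)=0$.

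Choose a $2\times2$ pair at which $\varepsilon(\Phi-D_f)<0$, with eigenvalues $\lambda_0,\lambda_1$ and $\mu_0,\mu_1$. By continuity we may assume that their logarithms are rational. Since $\Phi=D_f$ on commuting pairs, we have $\lambda_0\neq\lambda_1$ and $\mu_0\neq\mu_1$. For $0\leq s\leq1$ put
\[
p_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q_0=\begin{pmatrix}s&\sqrt{s(1-s)}\\ \sqrt{s(1-s)}&1-s\end{pmatrix},\qquad p_1=1-p_0,\qquad q_1=1-q_0 .
\]
We call the following pairs \emph{elementary}, after rescaling each so that its second matrix has trace one:
\begin{itemize}
\item type 0: the four $1\times1$ pairs $(\lambda_x,\mu_y)$;
\item type I: $(\rho_s,\sigma_s)=\bigl(\sum_x\lambda_xp_x,\ \sum_y\mu_yq_y\bigr)$;
\item type II: $\bigl(\sum_y\mu_y^{-1}q_y,\ \sum_x\lambda_x^{-1}p_x\bigr)$.
\end{itemize}
They are parametrized by a compact space $\mathcal X$ consisting of four points and two intervals. To $\chi\in\mathcal X$ we attach a probability vector $m(\chi)=(m_{xy})$. For type 0 it is the corresponding unit vector. For type I it is proportional to $\mu_y\Tr(p_xq_y)$, and for type II it is proportional to $\lambda_x^{-1}\Tr(p_xq_y)$. In all cases
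\begin{equation}\label{linear}
D_f(\chi)=\sum_{x,y}m_{xy}(\chi)f(\lambda_x/\mu_y).
\end{equation}

\begin{lemma}\label{extreme}
After possibly replacing $(\lambda_0,\lambda_1,\mu_0,\mu_1)$ by $(\mu_0^{-1},\mu_1^{-1},\lambda_0^{-1},\lambda_1^{-1})$, there is a pair $\chi^*$ of type I, with parameter $s^*\in(0,1)$, that has the following property. The only probability measure $\pi$ on $\mathcal X$ with
\[
\int m\,d\pi=m(\chi^*),\qquad \varepsilon\int\Phi\,d\pi\leq\varepsilon\Phi(\chi^*)
\]
is the point mass at $\chi^*$.
\end{lemma}

\begin{IEEEproof}
The continuous function $\varepsilon(\Phi-D_f)$ has a negative minimum on $\mathcal X$. All minimizers are therefore of type I or II with $0<s<1$. Among them choose $\chi^*$ so that the Euclidean norm of $m(\chi^*)$ is maximal. By (\ref{linear}), a measure $\pi$ as in the statement is concentrated on the minimizers. Strict convexity of the squared norm then gives $m=m(\chi^*)$ almost everywhere.

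The vector $m$ determines a minimizer. Indeed, $m_{00}m_{10}/(m_{01}m_{11})$ equals $\mu_0^2/\mu_1^2\neq1$ for type I and $1$ for type II, while $m_{00}m_{11}/(m_{01}m_{10})=s^2/(1-s)^2$. Finally, the replacement in the statement interchanges types I and II and transposes $m$.
\end{IEEEproof}

\section{Pairs with prescribed eigenvalue ratios}\label{ratios}

A \emph{measurement} is a finite family of positive operators with sum $1$. It is \emph{projective} if they are projections. Let $\mathbb Z_N=\Gamma_A\oplus\Gamma_B$, and let $A\subset\Gamma_A$ and $B\subset\Gamma_B$ be \emph{Sidon sets}. This means that a non-zero difference of two elements of the set determines these elements. Such sets of any size $h$ are easily constructed: take $N=N_1(N_1+1)$ with $N_1>2^{h+1}$, and use $\{2,4,\dots,2^h\}$ in both $\mathbb Z_{N_1}$ and $\mathbb Z_{N_1+1}$. An element of $A-B$ has a unique representation $a-b$.

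\begin{lemma}\label{class}
Let $(P_i)$ and $(Q_j)$ be projective measurements indexed by $\mathbb Z_N$ that generate a von Neumann algebra $M$. Suppose that $P_iQ_j=0$ unless $i-j\in A-B$. Then $M$ has central projections $W_t,V_t$ $(t\in\mathbb Z_N)$, with total sum $1$, such that
\[
W_t\leq P_{t+A}\wedge Q_{t+B},\qquad V_t\leq P_{t-B}\wedge Q_{t-A}.
\]
Here $P_{t+A}=\sum_{a\in A}P_{t+a}$, and the other symbols are defined similarly.
\end{lemma}

\begin{IEEEproof}
Consider the bipartite graph in which $i$ is adjacent to $j$ when $i-j\in A-B$. Suppose that $i$ is adjacent to two vertices $j\neq j'$, with $i-j=a-b$ and $i-j'=a'-b'$. The Sidon property gives two facts.
\begin{enumerate}
\item If $a\neq a'$ and $b\neq b'$, then $i$ is the only common neighbour of $j$ and $j'$. Since $\sum_{i'}Q_jP_{i'}Q_{j'}=0$, we get $Q_jP_iQ_{j'}=0$.
\item If $a=a'$, then $j=t+b$ and $j'=t+b'$ with $t=i-a$. For any $t$ and any $b\neq b'$, the common neighbours of $t+b$ and $t+b'$ are exactly the elements of $t+A$.
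\end{enumerate}
The setting is symmetric under interchanging $(P,A)$ with $(Q,B)$. It is also symmetric under replacing $(A,B)$ by $(-B,-A)$.

Put $W_t=P_{t+A}\wedge Q_{t+B}$ and $V_t=P_{t-B}\wedge Q_{t-A}$. Let $v$ be in the range of $W_t$, let $j\in t+B$, and let $i\notin t+A$. By 2), $i$ has at most one neighbour in $t+B$. Hence $P_iQ_jv$ is either $0$ or equal to $P_iQ_{t+B}v=P_iv=0$. So $Q_jv$ is again in the range of $W_t$. This also holds for $j\notin t+B$, where $Q_jv=0$. By the two symmetries, all $W_t$ and $V_t$ are central.

Next fix $b\neq b'$ and put $g_a=Q_{t+b}P_{t+a}Q_{t+b'}$. We claim that the range of $g_a$ lies in that of $W_t$. We must show that $P_ig_a=0$ for $i\notin t+A$, and we may assume that $i$ is adjacent to $t+b$. Then $i=t+b+a_1-b_1$ with $b_1\neq b$. For $a\neq a_1$ the symmetric form of 1) gives $P_iQ_{t+b}P_{t+a}=0$, so $P_ig_a=0$. By 2) we have $\sum_ag_a=Q_{t+b}Q_{t+b'}=0$, so $P_ig_{a_1}=0$ as well. This proves the claim. By symmetry, a product $Q_jP_iQ_{j'}$ with $b=b'$ and $a\neq a'$ has its range in that of some $V_t$.

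Let $T$ be the complement of the supremum of all $W_t$ and $V_t$. We have shown that $TQ_jP_iQ_{j'}=0$ whenever $j\neq j'$. Hence $TP_i$ commutes with $Q_j$, and $TP_iQ_j$ is a projection. If it were non-zero, we would have $i-j=a-b$, and it would lie under $W_{i-a}$, contrary to the choice of $T$. Thus $T=0$. It remains to shrink the central projections $W_t,V_t$ so that they become mutually orthogonal.
\end{IEEEproof}

A linear inequality can enforce the hypothesis of Lemma \ref{class} only approximately, so we need a version for sequences. Suppose that for each $n$ we have a pair of states $(\rho_n,\sigma_n)$ and projective measurements $(P_i(n))$ and $(Q_j(n))$, which commute with $\rho_n$ and $\sigma_n$ respectively. Limits in $n$ are taken along a fixed free ultrafilter.

Let $\mathcal H$ be the Hilbert space of sequences of matrices that are bounded in Hilbert--Schmidt norm, with inner product $\lim\Tr\psi_n^*\psi_n'$, modulo null sequences. The sequences $P_i$ and $Q_j$ generate a $*$-algebra $\mathcal C_0$ of bounded sequences, whose norm closure is a C$^*$-algebra $\mathcal C$. It acts on $\mathcal H$ from the left and from the right, and the two actions commute. Put $\xi=(\rho_n^{1/2})$ and $\eta=(\sigma_n^{1/2})$. We assume that for some positive numbers $\lambda_a$ $(a\in A)$ and $\mu_b$ $(b\in B)$,
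\begin{equation}\label{hyp}
\begin{aligned}
\xi P_iQ_j&=P_iQ_j\eta=0&&\text{if }i-j\notin A-B,\\
\xi P_iQ_j&=\sqrt{\lambda_a/\mu_b}\,P_iQ_j\eta&&\text{if }i-j=a-b .
\end{aligned}
\end{equation}
We write $m_{ab}=\sum_{i-j=a-b}\|P_iQ_j\eta\|^2$. A \emph{quantum correlation} is an array $\langle\psi,(E_x^o\otimes E_y'^{o'})\psi\rangle$, where $\psi$ is a unit vector in a finite-dimensional tensor product and $E_x,E'_y$ are measurements.

\begin{proposition}\label{limit}
Under (\ref{hyp}) there exist a von Neumann algebra $M$ with a faithful normal finite trace $\tau$, a central projection $c$, and projective measurements $(F_a)$ and $(G_b)$ in $M$, such that the following hold with
\[
R=c\sum_a\lambda_aF_a+(1-c)\sum_b\mu_b^{-1}G_b,\qquad
S=c\sum_b\mu_bG_b+(1-c)\sum_a\lambda_a^{-1}F_a .
\]
\begin{enumerate}
\item[(a)] $m_{ab}=\mu_b\,\tau(cF_aG_b)+\lambda_a^{-1}\tau((1-c)F_aG_b)$.
\item[(b)] Let $z\in M$ be a non-zero projection, and let $E_x,E'_y$ be finitely many measurements in $zMz$. Then $\tau(E_x^oE_y'^{o'})/\tau(z)$ is a limit of quantum correlations.
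\item[(c)] Let $\mathcal B\subset M$ be a finite-dimensional unital $*$-subalgebra. Let $\rho_{\mathcal B},\sigma_{\mathcal B}$ be the block diagonal density matrices of the states $\tau(R\,\cdot)$ and $\tau(S\,\cdot)$ on $\mathcal B$. Then
\[
\lim\Phi(\rho_n,\sigma_n)\geq\Phi(\rho_{\mathcal B},\sigma_{\mathcal B}).
\]
If $\Phi$ is uniformly continuous, the difference of the two sides tends to $0$ as the $L^2(\tau)$-distances from $R$ and $S$ to $\mathcal B$ tend to $0$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Summing (\ref{hyp}) over $i$ and $j$ gives $\xi\in\mathcal C_0\eta$, and taking adjoints gives $\xi\in\eta\mathcal C_0$. Summing (\ref{hyp}) over $j$ gives $P_i\eta\in\xi\mathcal C_0\subset\eta\mathcal C_0$. Also $Q_j\eta=\eta Q_j$. Hence $\mathcal C_0\eta\subset\eta\mathcal C_0$, and adjoints give the opposite inclusion. The closure $\mathcal H_0$ of this space contains $\xi$ and is invariant under both actions.

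Let $M$ be the von Neumann algebra generated by the left action on $\mathcal H_0$. It commutes with the right action, for which $\eta$ is cyclic. So $X\in M$ and $X\eta=0$ imply $X=0$. In particular Lemma \ref{class} applies to $M$. Define
\[
c=\sum_tW_t,\qquad F_a=\sum_t(W_tP_{t+a}+V_tQ_{t-a}),\qquad G_b=\sum_t(W_tQ_{t+b}+V_tP_{t-b}).
\]

Let $T$ be one of the $W_t$ or $V_t$. Then $R$ is a scalar on $TP_i$ and $S$ is a scalar on $TQ_j$. If $TP_iQ_j\neq0$ and $i-j=a-b$, the ratio of these scalars is $\lambda_a/\mu_b$. Since $\xi P_i=P_i\xi$, it follows from (\ref{hyp}) that
\[
R^{-1/2}TP_i\,\xi\,Q_j=TP_iQ_jS^{-1/2}\eta .
\]
Summing over $T$, $i$ and $j$ we obtain
\[
\zeta:=R^{-1/2}\xi=S^{-1/2}\eta .
\]
The first expression shows that $P_i\zeta=\zeta P_i$, and the second shows that $Q_j\zeta=\zeta Q_j$. Hence $X\zeta=\zeta X$ for all $X\in\mathcal C$. Put $\tau(X)=\langle\zeta,X\zeta\rangle$ for $X\in M$. For $X,Y\in\mathcal C$ we have
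\[
\tau(XY)=\langle\zeta,X\zeta Y\rangle=\langle Y^*\zeta,X\zeta\rangle=\tau(YX).
\]
So $\tau$ is a normal trace on $M$, and it is faithful because $S$ is invertible. For $X\in\mathcal C$ we get
\[
\lim\Tr\rho_nX(n)=\tau(RX),\qquad\lim\Tr\sigma_nX(n)=\tau(SX).
\]
In particular $\|P_iQ_j\eta\|^2=\tau(SQ_jP_iQ_j)$, which gives (a).

For the remaining statements we use a standard approximation. Every unital completely positive map from a finite-dimensional C$^*$-algebra $\mathcal B$ into $M$ is a pointwise $L^2(\tau)$-limit of such maps into $\mathcal C$. To see this, write the map as $X\mapsto K^*\varphi(X)K$, where $\varphi$ is a finite-dimensional representation and $K$ is a column over $M$ with $K^*K=1$. By Kaplansky's density theorem, $K$ is approximated by contractive columns $K'$ over $\mathcal C$. For any state $\omega$ on $\mathcal B$, the maps
\[
X\mapsto K'^*\varphi(X)K'+\omega(X)(1-K'^*K')
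\]
are as required.

To prove (b), extend each measurement to $M$ by adding $1-z$ to one of its operators, and approximate it by a measurement in $\mathcal C$. Let $(\psi_n)$ represent the vector $z\zeta$. For $E,E'\in\mathcal C$ we have
\[
\lim\Tr\psi_n^*E(n)\psi_nE'(n)=\langle z\zeta,EzE'\zeta\rangle=\tau(zEzE'),\qquad \lim\Tr\psi_n^*\psi_n=\tau(z).
\]
The first trace is the expectation of $E(n)\otimes E'(n)^{\mathsf T}$ in $\psi_n$, viewed as a bipartite vector. This proves (b).

To prove (c), let $\Lambda=(\Lambda_n):\mathcal B\to\mathcal C$ approximate the inclusion of $\mathcal B$ in $M$. The adjoint of $\Lambda_n$ is a channel. The images of $\rho_n$ and $\sigma_n$ under it converge to the densities of $\tau(R\Lambda(\cdot))$ and $\tau(S\Lambda(\cdot))$, which are arbitrarily close to $\rho_{\mathcal B}$ and $\sigma_{\mathcal B}$. Monotonicity and continuity in fixed dimension give the inequality.

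For the last statement we construct channels in the other direction. Let $R_{\mathcal B}$ and $S_{\mathcal B}$ be the conditional expectations of $R$ and $S$ onto $\mathcal B$. Let $(\zeta_n)$ represent $\zeta$, and put
\[
\Theta_n(X)=\zeta_n\Lambda_n(X)\zeta_n^*,\qquad X\in\mathcal B .
\]
With $Y=\Lambda(R_{\mathcal B})^{1/2}\in\mathcal C$ we have $\Theta_n(R_{\mathcal B})=(\zeta_nY(n))(\zeta_nY(n))^*$. Therefore
\[
\lim\|\Theta_n(R_{\mathcal B})-\rho_n\|_1\leq(1+\|\zeta Y\|)\,\|\zeta Y-\xi\|,\qquad
\|\zeta Y-\xi\|=\|Y-R^{1/2}\|_{L^2(\tau)} .
\]
The square root is $L^2(\tau)$-continuous on bounded sets. So the bound is small when $R_{\mathcal B}$ is close to $R$ and $\Lambda$ is close enough to the inclusion. The same holds for $S_{\mathcal B}$ and $\sigma_n$.

Write $\Tr\Theta_n(X)=\tau(h_nX)$ with $h_n\in\mathcal B$. Since $\lim\Tr\Theta_n(X)=\tau(\Lambda(X))$, we can make $\lim h_n$ arbitrarily close to $1$ by the choice of $\Lambda$. The map $X\mapsto\Theta_n(h_n^{-1/2}Xh_n^{-1/2})$ is completely positive and carries $\tau$ to $\Tr$. It thus defines a channel that takes $(\rho_{\mathcal B},\sigma_{\mathcal B})$ to a pair close to $(\rho_n,\sigma_n)$ in trace norm. Slight depolarization makes the outputs positive definite. Monotonicity and uniform continuity complete the proof.
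\end{IEEEproof}

\section{Games in the spectrum}

In a \emph{game} two players receive independent uniformly distributed questions $x,y\in\{0,1\}^\ell$, where $\ell\geq1$. They return answers $o,o'$ from a finite set, and a given rule accepts or rejects $(x,y,o,o')$. The \emph{value} of the game is the supremum of the probability of acceptance over all quantum correlations. A \emph{perfect strategy} in an algebra with a tracial state $\tau$ is a family of projective measurements $(E_x^o)_o$ such that $\tau(E_x^oE_y^{o'})=0$ whenever $(x,y,o,o')$ is rejected.

We use the theorem of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} in the following form, which is due to Natarajan and Zhang \cite{NZ} and is stated in \cite[Sec.~3]{MS}. Answer sets of different sizes are padded with rejected answers.

\begin{theorem}\label{mip}
There is a computable map from Turing machines to games with the following properties. If the machine halts, the game has a perfect strategy in some matrix algebra $M_d$. If the machine does not halt, the game has value at most $1/2$.
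\end{theorem}

A pair of states supplies only two measurements, so the questions must be encoded in their outcomes. Put
\[
Z_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Z_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Z'_y=\frac{Z_0+(-1)^yZ_1}{\sqrt2}\quad(y=0,1).
\]
Fix $0<s<1$. We extend the projections $p_0,p_1,q_0,q_1$ to binary strings by
\[
p_{x_1\dots x_{k+1}}=p_{x_1\dots x_k}\otimes\frac{1+(-1)^{x_{k+1}}Z_{x_k}}2,\qquad
q_{y_1\dots y_{k+1}}=q_{y_1\dots y_k}\otimes\frac{1+(-1)^{y_{k+1}}Z'_{y_k}}2 .
\]
For each length these form two measurements by projections of rank one, and all overlaps $\Tr(p_xq_y)$ are positive.

\begin{lemma}\label{test}
Let $\mathcal N$ be a von Neumann algebra with a faithful tracial state $\tau$. Let $(F_x)$ and $(G_y)$ be projective measurements in $\mathcal N$, indexed by $\{0,1\}^\ell$, with $\tau(F_xG_y)=2^{-\ell}\Tr(p_xq_y)$. For shorter strings define $F_x$ and $G_y$ by summing over all extensions. Suppose that the following statement holds for $k=1$:
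\[
\mathcal N\cong M_{2^k}\otimes\mathcal N_k,\quad\text{with }F_x=p_x\otimes1\text{ and }G_y=q_y\otimes1\text{ for all strings of length }k .
\]
Then it holds for $k=\ell$.
\end{lemma}

\begin{IEEEproof}
Assume the statement for some $k<\ell$, and let $x,y$ have length $k$. Since $p_x$ and $q_y$ have rank one,
\[
F_{x0}-F_{x1}=p_x\otimes U_x,\qquad G_{y0}-G_{y1}=q_y\otimes U'_y,
\]
where $U_x,U'_y\in\mathcal N_k$ are self-adjoint unitaries. Taking the trace of the product and dividing by $2^{-k}\Tr(p_xq_y)>0$ gives $\tau(U_xU'_y)=(-1)^{x_ky_k}/\sqrt2$.

Let $x,y$ end in $0$ and let $\bar x,\bar y$ end in $1$. Expanding the squares in $L^2(\tau)$ gives
\[
\Bigl\|U'_y-\frac{U_x+U_{\bar x}}{\sqrt2}\Bigr\|^2+\Bigl\|U'_{\bar y}-\frac{U_x-U_{\bar x}}{\sqrt2}\Bigr\|^2=4-\sqrt2\cdot\frac4{\sqrt2}=0 .
\]
Varying one of the four strings at a time, we see that $U_x$ and $U'_y$ depend only on the last bits of $x$ and $y$. Since $(U'_y)^2=1$, the unitaries $U_x$ and $U_{\bar x}$ anticommute. They therefore generate a unital copy of $M_2$ in $\mathcal N_k$, in which $U_x=Z_{x_k}$ and $U'_y=Z'_{y_k}$ for all strings. This is the statement for $k+1$.
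\end{IEEEproof}

We now attach eigenvalues to a game. The \emph{labels} are the pairs $(x,o)$ of a question and an answer, together with two symbols $+$ and $-$ that serve to normalize the states. We identify one copy of the set of labels with a Sidon set $A$ and another with a Sidon set $B$, as in Section \ref{ratios}. Put
\[
\lambda_{(x,o)}=\lambda_{x_1},\qquad\mu_{(y,o')}=\mu_{y_1},\qquad\lambda_\pm=e^{\pm1},\qquad\mu_\pm=1 .
\]
With $\hat a,\hat b\in\{0,\dots,N-1\}$ denoting the representatives of $a$ and $b$, we split these eigenvalues into
\[
\lambda_a(\theta)=\lambda_ae^{\theta\hat a/N},\qquad\mu_b(\theta)=\mu_be^{\theta\hat b/N}.
\]
Let $\mathcal W(s,\theta)$ be the polytope of non-negative arrays $(w_{ab})$ that satisfy the following conditions.
\begin{itemize}
\item[(W1)] $\sum_{o,o'}w_{(x,o),(y,o')}=\kappa2^{-\ell}\Tr(p_xq_y)$ for all questions $x,y$.
\item[(W2)] $w_{(x,o),(y,o')}=0$ if $(x,y,o,o')$ is rejected. Apart from $w_{++}$ and $w_{--}$, all entries involving $+$ or $-$ vanish.
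\item[(W3)] $\sum_{a,b}\lambda_a(\theta)w_{ab}=\sum_{a,b}\mu_b(\theta)w_{ab}=1$.
\end{itemize}
Here $\kappa>0$ is a small rational constant, and $0\leq\theta\leq\theta_0$ for a small rational constant $\theta_0>0$.

Condition (W3) is a linear system for $w_{++}$ and $w_{--}$. Its matrix is within $O(\theta)$ of $\left(\begin{smallmatrix}e&1/e\\1&1\end{smallmatrix}\right)$ and its right side is within $O(\kappa)$ of $(1,1)$. We can therefore choose $\kappa$ and $\theta_0$, independently of the game, so that the solution is always positive. For $\theta=0$ the solution $(v_+,v_-)$ depends only on $\kappa$ and $\lambda_0,\lambda_1,\mu_0,\mu_1$. In general $w_{\pm\pm}=v_\pm+O(\theta)$, uniformly in the game and in $s$. Define
\[
\Phi_s=\frac\kappa2\Phi(\rho_s,\sigma_s)+v_+f(e)+v_-f(1/e),\qquad
D_\alpha(w,\theta)=\frac{1-\sum_{a,b}w_{ab}\lambda_a(\theta)^\alpha\mu_b(\theta)^{1-\alpha}}{\alpha(1-\alpha)} .
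\]
A \emph{step} is a rational $\theta\in(0,\theta_0]$ such that all $\ln\lambda_a$ and $\ln\mu_b$ are integer multiples of $\theta$. There are arbitrarily small steps.

\begin{lemma}\label{honest}
If $\theta_0$ is small enough, there is an integer $C$ with the following property. Suppose that a game has a perfect strategy in $M_d$. Then for every $s\in(0,1)$ and every step $\theta$ there are $w\in\mathcal W(s,\theta)$ and a pair of states such that
\[
D_\alpha(\rho,\sigma)=D_\alpha(w,\theta)\quad\text{for all }\alpha\in(0,1),\qquad|\Phi(\rho,\sigma)-\Phi_s|\leq C\theta .
\]
Neither $\theta_0$ nor $C$ depends on the game.
\end{lemma}

\begin{IEEEproof}
Put $F_{(x,o)}=p_x\otimes E_x^o$, $G_{(y,o')}=q_y\otimes E_y^{o'}$ and $\gamma=\kappa2^{-\ell}/d$. For these labels put $w_{ab}=\gamma\Tr(F_aG_b)$, and define the remaining entries by (W2) and (W3). Then $w\in\mathcal W(s,\theta)$. The states
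\begin{align*}
\rho&=\gamma\sum_{a\neq\pm}\lambda_a(\theta)F_a\ \oplus\ w_{++}\lambda_+(\theta)\ \oplus\ w_{--}\lambda_-(\theta),\\
\sigma&=\gamma\sum_{b\neq\pm}\mu_b(\theta)G_b\ \oplus\ w_{++}\mu_+(\theta)\ \oplus\ w_{--}\mu_-(\theta)
\end{align*}
have the stated power divergences. For $\theta=0$ the first block is $\frac\kappa2(\rho_s,\sigma_s)$ tensored with a maximally mixed state, so $\Phi=\Phi_s$. Passing from $0$ to $\theta$ multiplies each state by a commuting operator of the form $1+O(\theta)$. The estimate now follows from Lemma \ref{lip}.
\end{IEEEproof}

\begin{proposition}\label{sound}
Let $C>0$, and suppose that a game has value less than $1$. Then there are a step $\theta$ and a strictly valid inequality (\ref{ineq}) such that, for $s=s^*$,
\begin{equation}\label{cert}
\varepsilon\Phi_s+C\theta+\sum_{k=1}^rc_kD_{\alpha_k}(w,\theta)<c_0\qquad\text{for all }w\in\mathcal W(s,\theta).
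\end{equation}
\end{proposition}

\begin{IEEEproof}
\emph{Separation.} We may assume that the polytopes are non-empty, since otherwise any strictly valid inequality will do. In $\mathbb R\times\mathbb R^{J\cap\mathbb Q}$ with the product topology, let $\mathcal R$ be the closure of the set of points
\[
\bigl(y,(D_\alpha(\rho,\sigma))_\alpha\bigr),\qquad y\geq\varepsilon\Phi(\rho,\sigma),
\]
where $(\rho,\sigma)$ runs over all pairs of states. This set is convex. The points $(\varepsilon\Phi_{s^*}+C\theta,(D_\alpha(w,\theta))_\alpha)$ with $w\in\mathcal W(s^*,\theta)$ form a compact convex set $\mathcal T_\theta$.

If $\mathcal T_\theta$ and $\mathcal R$ are disjoint, they are strictly separated by a linear functional of finitely many coordinates. Its coefficient of $y$ is non-negative. On $\mathcal R$ the coordinate $y$ is bounded below and each other coordinate is bounded. We can therefore make the coefficient of $y$ positive, normalize it to $1$, and then make the other coefficients rational. This gives the required inequality. So we assume that $\mathcal T_\theta$ meets $\mathcal R$ for every step, and we show that the game has value $1$.

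\emph{Rounding.} Associate with a pair of states the Nussbaum--Szko\l a measure
\[
\nu=\sum_{u,v}e^v\Tr(\Pi_u\Pi_v')\,\delta_{u-v}.
\]
Both $\nu$ and $e^t\nu(dt)$ are probability measures, and $\int e^{\alpha t}d\nu=\Tr\rho^\alpha\sigma^{1-\alpha}$. For $w\in\mathcal W(s^*,\theta)$ put
\[
\nu_w=\sum_{a,b}\mu_b(\theta)w_{ab}\,\delta_{t_{ab}},\qquad t_{ab}=\ln\frac{\lambda_a(\theta)}{\mu_b(\theta)} .
\]
By (W3), both $\nu_w$ and $e^t\nu_w$ are probability measures.

Suppose that the power divergences of a sequence of pairs converge to $D_\alpha(w,\theta)$ for all $\alpha\in J\cap\mathbb Q$. By convexity the Laplace transforms of the measures $\nu$ then converge on all of $J$. The continuity theorem for Laplace transforms \cite{Curtiss}, applied to $e^{\alpha_0t}\nu$ with $\alpha_0\in J$, shows that $\nu\to\nu_w$ and $e^t\nu\to e^t\nu_w$ vaguely. The convergence is weak because the total masses agree.

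Choose steps $\theta_n\to0$ and arrays $w^{(n)}$ that give points of $\mathcal T_{\theta_n}\cap\mathcal R$. Put $h_n=\theta_n/N$. The numbers $t_{ab}/h_n$ are integers congruent to $a-b$ modulo $N$. Let $I_{ab}$ be the open interval with centre $t_{ab}$ and radius $h_n/n$. For $n\geq3$ these intervals are disjoint, and we can choose a pair of states $(\rho_n,\sigma_n)$ such that
\begin{equation}\label{near}
\varepsilon\Phi(\rho_n,\sigma_n)\leq\varepsilon\Phi_{s^*}+C\theta_n+\frac1n,\qquad
\bigl|\nu(I_{ab})-\mu_b(\theta_n)w^{(n)}_{ab}\bigr|\leq\frac1n,
\end{equation}
and such that $\nu+e^t\nu$ has mass at most $1/n$ outside the union of the intervals.

Given an offset $u_0\in[0,h_n)$, define the \emph{class} of a real number $u$ to be $\lfloor(u-u_0)/h_n\rfloor$ modulo $N$. Call $(u,v)$ \emph{good} if, for some $a$ and $b$, we have $u-v\in I_{ab}$ and the classes of $u$ and $v$ differ by $a-b$. If $u-v\in I_{ab}$, this fails for at most a fraction $1/n$ of the offsets. By averaging, we can choose $u_0$ so that
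\[
\sum_{(u,v)\text{ not good}}(e^u+e^v)\Tr(\Pi_u\Pi'_v)\leq\frac3n .
\]
Let $P_i(n)$ be the sum of the $\Pi_u$ of class $i$, and let $Q_j(n)$ be the sum of the $\Pi_v'$ of class $j$. The matrices $\Pi_u\Pi_v'$ are mutually orthogonal in the Hilbert--Schmidt inner product. For real $\gamma,\gamma'$ we therefore have
\[
\bigl\|\gamma\rho_n^{1/2}P_i(n)Q_j(n)-\gamma'P_i(n)Q_j(n)\sigma_n^{1/2}\bigr\|_2^2
=\sum(\gamma e^{u/2}-\gamma'e^{v/2})^2\Tr(\Pi_u\Pi'_v),
\]
where the sum is over $u$ of class $i$ and $v$ of class $j$. Since $t_{ab}\to\ln(\lambda_a/\mu_b)$, this gives (\ref{hyp}). It also gives $m_{ab}=\mu_bw_{ab}$, where $w=\lim w^{(n)}\in\mathcal W(s^*,0)$. We now apply Proposition \ref{limit}.

\emph{The qubit.} By (a) and faithfulness, $F_aG_b=0$ whenever $w_{ab}=0$. Hence $F_+=G_+$ and $F_-=G_-$. On these two projections $R=e^{\pm1}S$, and $\tau(SF_\pm)=v_\pm$. Put
\[
z=1-F_+-F_-,\qquad p=\sum_{x:\,x_1=0}\sum_oF_{(x,o)},\qquad q=\sum_{y:\,y_1=0}\sum_{o'}G_{(y,o')} .
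\]
We apply Halmos' theorem on two projections \cite{Halmos} to $p$ and $q$ under $cz$ and under $(1-c)z$. Each of these two parts splits into four pieces on which $p$ and $q$ are scalars, and one piece on which they are the matrices $p_0$ and $q_0$, with $s$ replaced by an operator that commutes with the matrix units. Thus $(zR,zS)$ is a direct integral of elementary pairs. Type I occurs under $c$ and type II under $1-c$.

Let $\pi$ be the measure on $\mathcal X$ that this decomposition and the weight $\tau(S\,\cdot)$ define. By (a) and (W1),
\[
\int m\,d\pi=\kappa'm(\chi^*),\qquad\kappa'=\kappa(\mu_0+\mu_1)/2 .
\]
In particular $\pi$ has total mass $\kappa'$.

Partition the spectrum of the operator $s$ into short intervals. The corresponding spectral projections, the matrix units, the scalar pieces and $cF_\pm$, $(1-c)F_\pm$ generate a finite-dimensional algebra $\mathcal B$. As the partition is refined, the distances from $R$ and $S$ to $\mathcal B$ tend to $0$. By additivity, and by continuity on $2\times2$ pairs,
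\[
\Phi(\rho_{\mathcal B},\sigma_{\mathcal B})\to\int\Phi\,d\pi+v_+f(e)+v_-f(1/e).
\]
We compare this with (\ref{near}), using the first statement of (c) if $\varepsilon=1$ and the second if $\varepsilon=-1$. The result is
\[
\varepsilon\int\Phi\,d\pi\leq\varepsilon\,\frac\kappa2\Phi(\rho_{s^*},\sigma_{s^*})=\varepsilon\kappa'\Phi(\chi^*).
\]
By Lemma \ref{extreme}, $\pi$ is concentrated at $\chi^*$. Hence $z\leq c$, and $zMz\cong M_2\otimes\mathcal N_1$ with $p=p_0\otimes1$, $q=q_0\otimes1$ and $s=s^*$.

\emph{The strategy.} For labels other than $\pm$, statement (a) now reads $\tau(F_aG_b)=w_{ab}$. In particular $\tau(z)=\kappa$. By (W1), Lemma \ref{test} applies to the algebra $zMz$, the trace $\tau/\kappa$, and the measurements $F_x=\sum_oF_{(x,o)}$ and $G_y=\sum_{o'}G_{(y,o')}$. Since $p_x$ and $q_y$ have rank one, we obtain
\[
F_{(x,o)}=p_x\otimes E_x^o,\qquad G_{(y,o')}=q_y\otimes E_y'^{o'}
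\]
for projective measurements $E_x,E_y'$ in $\mathcal N_\ell$. All overlaps $\Tr(p_xq_y)$ are positive, so (W2) gives $\tau(1\otimes E_x^oE_y'^{o'})=0$ whenever $(x,y,o,o')$ is rejected. By (b) the game has value $1$, contrary to the hypothesis.
\end{IEEEproof}

\section{Bounds in terms of power divergences}

We say that $\Phi$ is \emph{computable on qubits} if its value at a $2\times2$ pair can be computed to any precision from approximations to the entries. This holds for the trace distance, the measured relative entropy, the Jensen--Shannon divergence, and the sandwiched divergences of rational order.

\begin{theorem}\label{main}
Let $\Phi$ be a monotone divergence that is computable on qubits, let $\varepsilon$ be an admissible sign, and let $J\subset(0,1)$ be a non-empty open interval. Then no recursively enumerable set of inequalities (\ref{ineq}) contains every strictly valid inequality and only valid ones.

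In particular, validity of (\ref{ineq}) is undecidable, and no algorithm computes
\[
\inf_{\rho,\sigma}\Bigl(\varepsilon\Phi(\rho,\sigma)+\sum_kc_kD_{\alpha_k}(\rho,\sigma)\Bigr)
\]
to a prescribed precision from the numbers $c_k$ and $\alpha_k$. The infimum is over pairs of states of all sizes.
\end{theorem}

\begin{IEEEproof}
Suppose that such a set $\mathcal V$ exists, and let $C$ be the integer from Lemma \ref{honest}. Given a Turing machine, construct the game of Theorem \ref{mip}. Then search for an inequality in $\mathcal V$, a rational $s\in(0,1)$ and a step $\theta$ that satisfy (\ref{cert}).

The left side of (\ref{cert}) is affine in $w$. The vertices of $\mathcal W(s,\theta)$ are obtained by placing each sum in (W1) on a single accepted pair of answers. Hence (\ref{cert}) is a finite list of strict inequalities between computable numbers, and these numbers depend continuously on $s$. When (\ref{cert}) is true, it can be confirmed in finite time.

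If the machine halts, the search never succeeds, because the states from Lemma \ref{honest} would violate an inequality in $\mathcal V$. If the machine does not halt, Proposition \ref{sound} gives a solution with $s=s^*$. By continuity there is also a solution with rational $s$, so the search succeeds. Thus the machines that do not halt form a recursively enumerable set, which is false.

A decision procedure for validity would enumerate the valid inequalities, and an approximation algorithm for the infimum would enumerate the strictly valid ones. Both have just been excluded.
\end{IEEEproof}

It follows that no sound proof system with mechanically checkable proofs establishes all the strictly valid inequalities. The next corollary rules out every effective analogue of the two-point reduction.

\begin{corollary}
Let $\Phi$ be the trace distance, with either sign, or a sandwiched divergence of rational order, with $\varepsilon=1$. There is no computable function $d$ of the data in (\ref{ineq}) such that every inequality that holds in dimensions at most $d$ is valid. In particular no fixed dimension suffices.
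\end{corollary}

\begin{IEEEproof}
In each fixed dimension, $\Phi$ and the $D_{\alpha_k}$ are semialgebraic functions defined over $\mathbb Q$. By Tarski's theorem, one can decide whether (\ref{ineq}) holds in that dimension. A computable bound $d$ would therefore make validity decidable.
\end{IEEEproof}

For states with bounded invertible densities $R,S$ on a von Neumann algebra with a finite trace $\tau$, the trace distance is $\tau(|R-S|)$, and $D_\alpha$ is defined through $\tau(R^\alpha S^{1-\alpha})$.

\begin{corollary}\label{vn}
For the trace distance and either sign, some inequality (\ref{ineq}) is strictly valid for matrices but fails for two states on a finite von Neumann algebra.
\end{corollary}

\begin{IEEEproof}
By compactness and the GNS construction, a game has a perfect strategy in some tracial von Neumann algebra if and only if every finite truncation of the corresponding moment problem is feasible. The unknowns are the traces of words in the $E_x^o$, bounded by $1$ in absolute value. Feasibility of each truncation is decidable. So the games without such a strategy are recursively enumerable.

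If all the games attached to non-halting machines were among them, Theorem \ref{mip} would make non-halting recursively enumerable. Hence some game of value at most $1/2$ has a perfect strategy in a tracial von Neumann algebra.

The construction in Lemma \ref{honest} works with this algebra in place of $M_d$. Its estimate for $\Phi$ follows from the triangle inequality, with a suitable constant $C$. For $s=s^*$ and the step given by Proposition \ref{sound}, the resulting states violate the strictly valid inequality of that proposition.
\end{IEEEproof}

\begin{remark}
Collecting the positive and the negative coefficients turns (\ref{ineq}) into $\varepsilon\Phi+D_g-D_h\geq c_0$, where $D_g$ and $D_h$ are non-negative combinations of power divergences. Thus Theorem \ref{main} concerns the joint range of three monotone divergences. Absorbing $\Phi$ into $D_g$ or $D_h$, according to the sign, we see that no algorithm determines the joint range of two monotone divergences either.

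For the trace distance itself, one divergence $D_g$ is not enough to produce this behaviour. The Helstrom measurement preserves $\|\rho-\sigma\|_1$ and does not increase $D_g$. In the other direction, $\alpha(1-\alpha)D_\alpha\leq\frac12\|\rho-\sigma\|_1$ by \cite{Aud}, with equality for the distributions $(t,1-t,0)$ and $(0,1-t,t)$. By convexity, the closed joint range of $D_g$ and the trace distance is the classical one, which is described by \cite{HV}.
\end{remark}

\begin{remark}
The number $r$ of terms in (\ref{ineq}) is not bounded in our reduction, and we do not exhibit an explicit inequality for Corollary \ref{vn}. The theorem does not cover the Belavkin--Staszewski relative entropy, which lies above its Petz counterpart and is not uniformly continuous. We also do not know whether inequalities among sandwiched divergences alone are decidable.
\end{remark}

\end{document}
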